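\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}

\newcommand\cu{\operatorname{cu}}
\newcommand\bo{\operatorname{b}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\diag{\operatorname{diag}}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\bbC{\mathbb C}
\newcommand\bbN{\mathbb N}
\newcommand\bbR{\mathbb R}
\newcommand\bbZ{\mathbb Z}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\fs{\mathfrak s}
\newcommand\sE{\mathsf E}
\newcommand\pa{\partial}
\newcommand\eps{\epsilon}

\begin{document}
\title[Invertible families with prescribed decay]
{Invertible elliptic families with prescribed decay on manifolds with boundary}
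\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elliptic family of cusp or b-pseudodifferential operators, on a fibration
by compact connected manifolds with boundary of dimension at least two, is
shown to have an invertible perturbation of order $-\infty$ for which the
kernels of the family and of its inverse decay off the diagonal at any rate
fixed in advance. In particular the invertibility theorem of Melrose and
Rochon holds within the small b-calculus: all indicial roots can be removed,
and one perturbation is invertible for every weight. The limiting case, in
which the family and its inverse have finite propagation, is obstructed. In
both calculi it is attained exactly when an explicit trace at the boundary
is smooth. This never happens for Dirac operators.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Let
\begin{equation}
\xymatrix{Z\ar@{-}[r]&M\ar[d]\\&B}
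\label{fibration}\end{equation}
be a smooth fibration over a closed manifold, where $Z$ is compact and
connected, $\pa Z\neq\emptyset$ and $\dim Z\ge2.$ Give the interior of each
fibre a cylindrical end with variable $t.$ The boundary defining functions
$x=1/t$ and $x=e^{-t}$ lead to the cusp calculus $\Psi^*_{\cu}$ and to the
small b-calculus $\Psi^*_{\bo}.$ Melrose and Rochon \cite[Theorem~1]{MR}
proved that for every elliptic family $P\in\Psi^m_{\cu}(M/B;E,F)$
\begin{equation}
\exists\ Q\in\Psi^{-\infty}_{\cu}(M/B;E,F)\text{ with }
(P+Q)^{-1}\in\Psi^{-m}_{\cu}(M/B;F,E).
\label{MRthm}\end{equation}
The kernels of $P+Q$ and of its inverse are then $O(|u|^{-\infty}),$ where
$u=t-t'$ is the difference of the values of $t$ at the two arguments. Here we
determine how close to the diagonal these two kernels can be concentrated.
Theorem~\ref{decay} states that, in either calculus and for \emph{any}
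continuous function $\omega>0,$ the perturbation can be chosen so that
\begin{equation}
|\nabla^k(P+Q)|+|\nabla^k(P+Q)^{-1}|\le C_k\,\omega(|u|)
\text{ in }|u|\ge1,\text{ for all }k.
\label{rate}\end{equation}
In particular \eqref{MRthm} is true with $\Psi_{\bo}$ in place of
$\Psi_{\cu}.$ The small b-calculus is not closed under inversion, because
indicial roots contribute exponential terms to the kernel of an inverse. So
this says that all the roots can be removed, smoothly over $B,$ leaving a
family which is invertible on all weighted Sobolev spaces at once.

It is natural to ask whether $\omega$ can be allowed to vanish for large $|u|.$
This is false in general, and we give the exact condition. A cusp operator has an
expansion $A\sim\sum t^{-k}N_k(A)$ in translation-invariant operators on
$\bbR\times\pa Z.$ For $u\ne0$ their convolution kernels $N_k(A)(u)$ are
smoothing operators on the fibres of $\pa M.$ Set
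\begin{equation}
\begin{gathered}
\tr A=(\tr_0A,\tr_1A),\qquad\tr_kA=\Tr N_k(A)(u),\\
\Theta(P)=u^{-1}\tr\big([t,\tilde P]\tilde P^{-1}\big)\in
\CI(B\times(\bbR\setminus0);\bbC^2)\big/\CI(B\times\bbR;\bbC^2),
\end{gathered}
\label{Theta}\end{equation}
where $\tilde P$ is any invertible perturbation as in \eqref{MRthm}.
Theorem~\ref{finite} states that, in either calculus, $Q$ can be chosen so that
$P+Q$ and its inverse both have finite propagation if and only if
$\Theta(P)=0.$ For a family of Dirac operators $\Theta(P)\ne0,$ and
every perturbation of finite propagation has infinitely many indicial roots
(Corollary~\ref{Dirac}).

The statement \eqref{MRthm} is a form of the cobordism invariance of the index,
extending the construction of Fredholm perturbations of Dirac families by
Melrose and Piazza \cite{MP}. Albin and Melrose \cite{AM} showed that there is
likewise no K-theoretic obstruction to Fredholm realizations, on $L^2,$ in the
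b-calculus. Ma and Schulze \cite{MS} make a single cone operator fully elliptic
for one given weight. With corners there are obstructions; see Monthubert and
Nistor \cite{MN} and, for families, Thiry \cite{Th}. Taylor \cite{Ta} studies the
end-periodic analogue of the contractible group behind \eqref{MRthm}. These
results do not prescribe the decay of an inverse. The closest precedent known
to us is Witt's factorization \cite{Wi} of a single elliptic Mellin symbol, in
which one factor is holomorphically invertible on the whole plane. The removal
of the roots of one indicial family should be credited to him. That an index
defined with compactly supported kernels depends on more than the principal
symbol was observed by Connes for the group $\bbR;$ see \cite{Co} and \cite{CR}.

We use \eqref{MRthm} as the topological input. The difficulty is that Neumann
series and exponentials do not preserve a prescribed rate of decay. So we
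first add infinitely many copies of the identity and construct an inverse by
finitely many algebraic operations. This adapts the proofs of homotopy
invariance for stabilized K-theory due to Higson \cite{Hi}, Cuntz and Thom
\cite{CT} and Cuntz, Meyer and Rosenberg \cite{CMR}, with sparse matrices like
those of Abadie and Corti\~nas \cite{AC}. The new entries decrease slowly. They
are improved by passing repeatedly from an ideal to its square, as in
Corti\~nas and Thom \cite{CoT}, using sums of square-zero operators in the
manner of Pearcy and Topping \cite{PT}. The trace in \eqref{Theta} is the part
at $u\neq0$ of the one behind Melrose's eta invariant for suspended operators
\cite{Me2}. Its use to force the existence of roots is modelled on existence
proofs for resonances; see \cite{Me3}.

Section~1 shows that the added copies of the identity can be absorbed by $P.$
In Section~2 the index idempotent is contracted through idempotents of small
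propagation, and in Section~3 this contraction is turned into an inverse after
stabilization. The decay theorem is proved in Section~4. The obstruction
$\Theta$ is examined in Section~5 and shown to be the only one in Section~6.
The Appendix contains our conventions for the two calculi and an estimate for
determinants.

\section{Absorption of the identity}

From now on $\Psi^m$ stands for the families in either calculus, with the
conventions of the Appendix. We fix three cut-off functions with values in
$[0,1].$ The first, $\kappa,$ is supported in $(-1,1)$ and equals $1$ on
$[-\frac12,\frac12].$ The second, $\zeta(t),$ is supported in $t>-4$ and equals
$1$ for $t\ge-3.$ The third, $\chi(t),$ is supported in $t>1$ and equals $1$ for
$t\ge2.$

The \emph{propagation} of an operator is the supremum of $|t_+-t'_+|$ on the
support of its kernel, where $t_+=\max(t,0).$ It is subadditive under
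composition. Write $\Psi^m_c$ for the operators of finite propagation,
$J=\Psi_c^{-\infty},$ and $J_R\subset J$ for those of propagation at most $R.$
Multiplying a kernel by $\kappa(u)$ changes the operator by a term of order
$-\infty.$ So we assume that our elliptic family $P$ lies in $\Psi^m_c,$ and we fix
a parametrix $G\in\Psi^{-m}_c.$

For a positive decreasing function $\omega$ put
\[
\|a\|_{k,\omega}=\sum_{l\le k}\sup\ \omega(|u|)^{-1}|\nabla^la|,\qquad
\|a\|_k=\|a\|_{k,1}.
\]
The norms $\|\cdot\|_k$ make $J_R$ a Fr\'echet space. If $\omega$ tends to $0,$
the smooth kernels with all $\|a\|_{k,\omega}$ finite form a Fr\'echet space
$J^\omega\subset\Psi^{-\infty}.$

Let $\fs$ be the space of rapidly decreasing sequences, $\cE=E\oplus F$ and
$H=\cE\otimes\fs.$ Kernels on $H$ are matrices $a=\sum a_{ij}\sE_{ij},$
$i,j\in\bbN,$ of kernels on $\cE.$ For them $J_R$ and $J^\omega$ are defined by the norms
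$\sum(i+j)^k\|a_{ij}\|_{k,\omega},$ and similarly for kernels between $H$ and a
bundle of finite rank.

By a \emph{multiplier} we mean a family $A$ of finite propagation which, with
its formal adjoint, is continuous on Schwartz sections, and for which
composition on either side preserves $J$ with estimates
\begin{equation}
\|Aa\|_k\le C_{k,R}\|a\|_{k'},\quad\|aA\|_k\le C_{k,R}\|a\|_{k'},\quad a\in J_R,
\label{mult}\end{equation}
where $k'$ is independent of $R.$ Elements of $\Psi^*_c$ and of $J$ are
multipliers, as are sums, products and adjoints of multipliers.

\begin{lemma}\label{transfer}
Given multipliers $A,$ $A'$ and a rate $\omega,$ there is a rate $\omega'$ such that
$AJ^{\omega'}A'\subset J^\omega.$
\end{lemma}

\begin{proof}
By a fixed partition of unity write $a=\sum_{l\ge0}a_l,$ with $a_l$ supported in
$l\le|u|\le l+2.$ Then $Aa_lA'$ is supported in $|u|\le l+L$ for some fixed $L,$ and
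$\|Aa_lA'\|_k\le c_{k,l}\,\omega'(l)\|a\|_{k',\omega'},$ where $k'$ depends only on
$k$ and $c_{k,l}$ does not depend on $\omega'.$ It suffices to arrange that
$\omega'(l)\max_{k\le l}c_{k,l}\le2^{-l}\omega(l+L).$
\end{proof}

The next lemma uses the assumption $\dim Z\geq2.$

\begin{lemma}\label{isometry}
Let $E'$ be a bundle of positive rank and $O\subset\pa M$ an open set meeting
every fibre. There is a multiplier $V:H\to E'$ of propagation zero with
$V^*V=1,$ whose range consists of sections supported in $[-3,\infty)\times K$ for
a compact set $K\subset O.$
\end{lemma}

\begin{proof}
There is a real $\varphi\in\CI(\pa M)$ whose fibre differential vanishes
identically on none of the sets $O\cap\pa Z_b.$ Indeed, since $\dim\pa Z>0$ and $B$ is
compact, there is a finite dimensional space of functions in which this
vanishing has codimension greater than $\dim B$ for each $b.$ By Sard's theorem
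almost every element will do. For the same reason there is a section $a$ of $E',$
with compact support $K$ in the part of $O$ where this differential is
non-zero, which vanishes identically on no fibre.

After multiplication by a large constant, $\varphi$ maps
$\{a\ne0\}\cap\pa Z_b$ onto $\bbR/2\pi\bbZ$ for each $b.$ The push-forward of
$|a|^2$ is then smooth and positive on $B\times\bbR/2\pi\bbZ,$ and we
normalize $a$ to make it constant. Identifying functions on the circle
with their Fourier series, $f\mapsto a\,(f\circ\varphi)$ becomes a fibrewise
isometry
\[
v:\CI(B;\fs)\longrightarrow\CI(\pa M;E').
\]

In the other direction, take finitely many functions $\phi_i$ on $\pa M$ with
$\sum\phi_i^2=1,$ each supported in a fibre chart over which $\cE$ is unitarily
trivial. Send a section $f$ of $H$ to the Fourier coefficients of the
half-densities $\phi_if,$ listed by increasing sum of the length of the frequency
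and the index in $\fs.$ This gives a fibrewise isometry
$\jmath_1:\CI(\pa M;H)\to\CI(B;\fs).$ Charts in the interior of $M$ give
in the same way a map $\jmath_0$ to $\CI(B;\fs),$ isometric on sections
supported in $t\le-1.$ Choose $\chi_0(t)^2+\chi_1(t)^2=1,$ with $\chi_0$
supported in $t<-1$ and $\chi_1$ in $t>-2,$ and a function
$\psi\in\CI_c(-3,-2)$ of $L^2$ norm one. Set
\begin{equation}
\jmath f=\chi_1(t)\jmath_1f+\psi(t)\jmath_0(\chi_0f),\qquad V=v\jmath.
\label{V}\end{equation}
The two terms have disjoint supports, so $V^*V=1.$ The kernel of $V$ is
supported where $t=t'$ or $t,t'\le0.$ The maps $v,$ $\jmath_1$ and their
adjoints act with $t$ as a parameter and lose only finitely many derivatives in
each norm. So does $\jmath_0,$ which involves only a compact part of the
interior. This gives \eqref{mult}.
\end{proof}

\begin{proposition}\label{absorb}
There are multipliers $\alpha:E\to E\oplus H$ and $\beta:F\to F\oplus H,$ with
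inverses which are multipliers, such that
\[
\beta^{-1}(P\oplus1)\alpha-P\in J,\qquad\alpha^{-1}(G\oplus1)\beta-G\in J.
\]
\end{proposition}

\begin{proof}
Write $\equiv$ for congruence modulo $J.$ For $\varphi$ as in the last proof, the
sets $\{\pm\sin\varphi>0\}$ are disjoint and each meets every fibre.
Lemma~\ref{isometry} applied to them gives $V:H\to E$ and $W:H\to F$ with
$W^*PV\equiv0,$ by pseudolocality. Hence $k=V^*G(1-WW^*)PV-1\in J.$ Put
\[
T=(1-WW^*)PV-Wk,\qquad S=V^*G(1-WW^*)+W^*.
\]
Then $ST=1$ and $T\equiv PV.$ It follows that $V'=SP+(1-SPV)V^*$ satisfies
$V'V=1$ and $V'\equiv SP.$ Let $\theta:H\to H\oplus H$ separate the odd and even
indices and define
\[
\alpha=\binom{1-VV'}0+(V\oplus1)\theta V',\qquad
\beta=\binom{1-TS}0+(T\oplus1)\theta S.
\]
The inverse of $\alpha$ is $(1-VV',0)+V\theta^{-1}(V'\oplus1),$ and similarly for
$\beta.$ The two congruences give $\beta P\equiv(P\oplus1)\alpha.$ The
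statement about $G$ follows by taking inverses modulo $J.$
\end{proof}

\section{Contraction of the index idempotent}

For an elliptic operator $P$ with parametrix $G$ put $S=1-GP$ and
\[
\iota=\binom SP:E\to\cE,\qquad\rho=\big(S,\,(1+S)G\big):\cE\to E,\qquad
e(P,G)=\iota\rho.
\]
Since $\rho\iota=1,$ $e(P,G)$ is an idempotent. It differs from the projection
$p$ onto $F$ by an operator of order $-\infty,$ and equals $p$ if $G=P^{-1}.$ Write
$A^\eps$ for the operator with kernel $\kappa(u/\eps)A,$ and
$\iota^\eps,$ $\rho^\eps$ for the maps formed from $P^\eps$ and $G^\eps.$

\begin{proposition}\label{contract}
There are idempotents $e(r,\eps)\in p+J_{5\eps},$ for
$(r,\eps)\in[0,2]\times(0,1],$ such that $e-p$ is locally Lipschitz in each norm
$\|\cdot\|_k$ and
\[
e(0,\eps)=p,\qquad e(2,\eps)=\iota^\eps\rho^\eps.
\]
\end{proposition}

\begin{proof}
Regard $P$ as a cusp family and let $\tilde P$ be an invertible perturbation, as
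in \eqref{MRthm}. With $\tilde\chi=\chi(t-t_0)$ put
\[
P'=\tilde P+\tilde\chi(N_0(\tilde P)-\tilde P)\tilde\chi,\qquad
P_r=P+(2-r)\tilde\chi(N_0(P)-P)\tilde\chi,\quad1\le r\le2.
\]
The norm of $P'-\tilde P$ from $H^m_{\cu}$ to $L^2$ is $O(1/t_0).$ We fix $t_0$ so
large that $P'$ has an inverse $G'\in\Psi^{-m}_{\cu}$ and all the
$P_r\in\Psi_c^m$ are elliptic.

Modulo the ideal $\mathcal C$ described in the Appendix, $P'$ equals
$\chi N_0(\tilde P)\chi,$ so $G'$ equals $\chi N_0(\tilde P)^{-1}\chi.$ Thus for
$A=P'$ or $G'$ there is a Schwartz kernel $S_A$ such that $A-S_A$ is
translation-invariant for large $t$ and $t'.$ For $L>0$ define
\[
A^{[L]}=\kappa(u/L)\big(A-(1-\kappa(t/L))S_A\big).
\]
As $L\to\infty,$ $A^{[L]}-A$ and its $L$-derivatives are $O(L^{-\infty})$ in
$\Psi^{-\infty}_{\cu}.$ By continuity of composition the same holds for
$a_L=e(P^{\prime[L]},G^{\prime[L]})-p.$ This kernel has propagation at most $5L$
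and is translation-invariant for $t\ge C(1+L).$

Let $\Phi_\lambda,$ $\lambda\ge1,$ be the flow of $\zeta(t)t\pa_t$ at time
$\log\lambda.$ Then $t_+\circ\Phi_\lambda=\lambda t_+,$ and on compact sets each
derivative of $\Phi_\lambda$ is bounded by a power of $\lambda,$ by Gronwall's
inequality. For $0<r\le1$ set
\[
e(r,\eps)=p+\Phi_\lambda^*\,a_{\eps\lambda}\,(\Phi_\lambda^*)^{-1},\qquad\lambda=1/r.
\]
This is an idempotent. The kernel of $e(r,\eps)-p$ is
$a_{\eps\lambda}(\Phi_\lambda\cdot,\Phi_\lambda\cdot)$ times the Jacobian of
$\Phi_\lambda.$ It has propagation at most $5\eps$ and is translation-invariant in the
fixed region $t\ge2C.$ So it lies in $J_{5\eps},$ for either calculus, and its
norms are controlled on a fixed compact subset of the interior. By the chain rule it is
$O(\lambda^{-\infty}),$ with its derivatives in $r$ and $\eps,$ locally uniformly in
$\eps.$ It therefore extends by $0$ to $r=0$ as required.

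For $1\le r\le2$ choose a smooth family of parametrices $G_r\in\Psi^{-m}_c$ of
$P_r,$ with $G_2=G.$ The difference $P^{\prime[\eps]}-P_1^\eps$ is smoothing, of
finite propagation and translation-invariant for large $t,$ so it lies in $J.$ For the same
reason $G^{\prime[\eps]}$ inverts $P^{\prime[\eps]}$ modulo $J,$ and hence
$G^{\prime[\eps]}-G_1^\eps\in J.$ The family is completed by
\[
e(r,\eps)=e\Big(P_r^\eps+(2-r)(P^{\prime[\eps]}-P_1^\eps),\
G_r^\eps+(2-r)(G^{\prime[\eps]}-G_1^\eps)\Big).\qedhere
\]
\end{proof}

\section{Stable realizations}

A matrix $(a_{ij})_{i,j\in\bbN}$ is \emph{sparse} if, for some $C,$ each row and
column has at most $C$ non-zero entries and $a_{ij}=0$ unless
$C^{-1}\le i/j\le C.$ For $\delta\ge0$ let $I_\delta$ consist of the sparse
matrices with all entries in one space $J_R$ and with
\[
\|a_{ij}\|_k=O(j^{-\delta'})\quad\text{for all }k\text{ and all }\delta'<\delta.
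\]
Then $I_\delta I_{\eta}\subset I_{\delta+\eta},$ and finite matrices over $J$
lie in every $I_\delta.$ A sparse matrix is \emph{local} if the propagation of
$a_{ij}$ tends to $0$ as $i,j\to\infty.$

By a \emph{realization of class $\delta$} we mean an invertible matrix
$\cP:E\oplus H\to F\oplus H$ such that
\begin{equation}
\cP-(P\oplus1)\in I_\delta,\qquad\cP^{-1}-(G\oplus1)\in I_\delta,
\label{realization}\end{equation}
where $E$ and $F$ account for one extra row and column. It is called local if
both matrices in \eqref{realization} are local.

\begin{proposition}\label{stable}
Every elliptic family has a local realization of class $\frac12.$
\end{proposition}

\begin{proof}
Let $\cM$ be the unital ring of matrices $S'p+S''(1-p)+a,$ where $S',$ $S''$ are
sparse scalar matrices with bounded entries and $a\in I_0$ is local. The local
elements of $I_{1/2}$ form an ideal $I\subset\cM;$ in this proof $\equiv$ refers to
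$I.$ Let $D=\{(a,a')\in\cM^2;a\equiv a'\}.$ For idempotents $e\equiv f$ put
\[
[e,f]=[(e,f)]-[(f,f)]\in K_0(D).
\]
We need two standard properties. First, $[e,f]=0$ if $e=YX$ and $f=XY$ with
$X\equiv Y\equiv f,$ since $(X,f)$ and $(Y,f)$ give an equivalence in $D.$ Secondly,
\begin{equation}
[e,f]+[f,g]=[e,g].
\label{additive}\end{equation}
To see this put $a=fg+(1-f)(1-g),$ $a'=gf+(1-g)(1-f)$ and
\[
U=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-a'&1\end{pmatrix}\begin{pmatrix}1&a\\0&1\end{pmatrix}\equiv1.
\]
The last three factors commute with $f\oplus g,$ so $(1,U)$ conjugates
$(e\oplus f,f\oplus g)$ to $(e\oplus f,g\oplus f).$

Choose $1=\eps_0>\eps_1>\cdots$ tending to $0$ so slowly that, for each $l,$ the
supremum and the Lipschitz constant of $e(r,\eps)-p$ on
$[0,2]\times[\eps_{k+1},1],$ in the norm $\|\cdot\|_l,$ are $O(k).$ Require the same
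of $\iota^\eps\rho^{\eps'}-p$ on $[\eps_{k+1},1]^2.$ This is possible by a diagonal
argument, as there are only countably many norms. Divide
$[0,2]\times[\eps_{k+1},\eps_k]$ into $2^k\times2^k$ equal cells, said to be of
level $k.$ The corners of all the cells divide their sides into edges, and each
cell has four or five edges. Number the cells, and separately the oriented
edges, in order of level. An object of level $k$ then has a number comparable to
$4^k.$

For a set $\Gamma$ of oriented edges let $e_\Gamma$ and $f_\Gamma$ be the diagonal
matrices whose $j$th entries are the values of $e(r,\eps)$ at the two ends of the
$j$th edge if this is in $\Gamma,$ and $0$ otherwise. They lie in $\cM.$ The entries
of their difference are $O(k2^{-k})=O(j^{-1/2}\log j),$ so
$[\Gamma]=[e_\Gamma,f_\Gamma]$ is defined. It is additive for finite disjoint unions
and, by \eqref{additive}, changes sign with the orientation. It is unchanged if the
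entries are moved to other places with comparable numbers, since this is
effected by a sparse scalar matrix.

Going round all the cells simultaneously, with a vertex repeated where necessary,
gives five diagonal idempotents. Applying \eqref{additive} to them shows that the
union of the oriented boundaries of the cells has class zero. The interior edges
occur with both orientations and cancel. The edges in $r=0$ contribute
zero since $e=p$ there. So do those in $r=2,$ by the first property, with $X$ and $Y$
the diagonal matrices with entries $\iota^{\eps'}\rho^\eps$ and
$\iota^\eps\rho^{\eps'}$ for the edge from $\eps$ to $\eps'.$ Only the edge $\eps=1$ remains.
Thus $[e,p]=0,$ where $e=\iota^1\rho^1$ and $p$ now occupy a single diagonal place.

By the definition of $K_0,$ for some $n\geq1$ the idempotent
$(e\oplus1_n,p\oplus1_n)$ is equivalent over $D$ to $(p\oplus1_n,p\oplus1_n).$ Let
$(X_1,X_2)$ be an isomorphism from the first to the second, and $(Y_1,Y_2)$ its
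inverse. Then $X=Y_2X_1$ and $Y=Y_1X_2$ satisfy
\[
YX=e\oplus1_n,\qquad XY=p\oplus1_n,\qquad X\equiv Y\equiv p\oplus1_n.
\]
Identify $H^n$ with $H$ by interlacing the indices. Then $\cP=X(\iota^1\oplus1)$ is
the required realization, with inverse $(\rho^1\oplus1)Y.$
\end{proof}

\section{Perturbations with prescribed decay}

Call a matrix \emph{elementary} if it is a direct sum of $2\times2$ blocks of
square zero, placed on disjoint pairs of indices. Such blocks arise from the
identity
\begin{multline}
Aa\,\sE_{ii}-aA\,\sE_{jj}\\
=\big(Aa\,\sE_{ii}-AaA\,\sE_{ij}+a\,\sE_{ji}-aA\,\sE_{jj}\big)
+AaA\,\sE_{ij}-a\,\sE_{ji},\quad i\ne j,
\label{block}\end{multline}
in which each of the three terms on the right has square zero.

\begin{lemma}\label{squarezero}
Every $K\in I_\delta,$ $\delta>0,$ is the sum of a finite matrix and finitely many
elementary matrices in $I_\delta.$ These can be taken local if $K$ is local and either
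$\delta>1$ or the propagation of $\sum_{j\le n}K_{jj}$ tends to $0$ as $n\to\infty.$
\end{lemma}

\begin{proof}
The edges of a graph of bounded degree can be divided into finitely many sets of
disjoint edges. This deals with the off-diagonal part of $K.$ By \eqref{block} with
$A=1$ it also deals with any sum $\sum c_{ij}(\sE_{ii}-\sE_{jj})$ for which
$(c_{ij})\in I_\delta.$ It remains to put the diagonal of $K$ in this form.

By a finite change, move $K_{11}$ into the second diagonal entry. Label each
$j\ge2$ by the word $w$ of its binary digits after the first, so that
$j$ is comparable to $2^{|w|},$ and call the diagonal entries $d_w.$ Draw arrows
\[
w_1w_2\cdots w_n\longrightarrow w_2\cdots w_n\,a\,a',\qquad a,a'\in\{0,1\}.
\]
Every word has four successors, and every word of length at least two has two
predecessors.

If $\delta\le1,$ define $c_w=d_w+\frac14\sum_{w'\to w}c_{w'}$ recursively. Then
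\[
\diag(d_w)=\sum_{w'\to w}\tfrac14c_{w'}(\sE_{w'w'}-\sE_{ww}).
\]
The maximum $m_n$ of $\|c_w\|_k$ over $|w|=n$ satisfies
$m_{n+1}\le\frac12m_n+C2^{-\delta'n}.$ So $m_n=O(2^{-\delta'n})$ for
$\delta'<\delta,$ as needed. For locality, note that a path of length $l\ge|w'|$
erases all the letters of $w',$ so the ends of these paths are equidistributed
among the words of length $|w'|+l.$ Hence $c_w$ is
$2^{-|w|}\sum_{|w'|\le|w|/2}d_{w'}$ plus a combination of entries $d_{w'}$ with
$|w'|>|w|/2.$ Under the stated hypothesis its propagation tends to $0.$

If $\delta>1,$ let $c_w$ be the sum of $2^{-l}d_{w'}$ over all paths from $w,$ where
$l\ge0$ is the length of the path and $w'$ its end. There are $4^l$ paths of length
$l,$ so the series converges and is $O(2^{-\delta'|w|})$ for $1<\delta'<\delta.$
Since $c_w=d_w+\frac12\sum_{w\to w'}c_{w'},$
\[
\diag(d_w)=\sum_{|w|=1}c_w\sE_{ww}+\sum_{w\to w'}\tfrac12c_{w'}(\sE_{w'w'}-\sE_{ww}).
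\]
Here $c_w$ involves only words at least as long as $w,$ so locality is preserved.
\end{proof}

\begin{lemma}\label{step}
Let $\cP$ be a realization of class $\delta,$ and $1+K$ its block from $H$ to $H.$
Suppose that $K-\sum_{l=1}^LK_l\in I_{2\delta},$ with $K_l\in I_\delta$ elementary.
Let $K_l^{(n)}$ be obtained by deleting the blocks which involve an index less than
$n,$ and put $g_n=\prod_l(1-K_l^{(n)}).$ Then $\cP g_n$ is a realization of class
$2\delta.$ It is local if $\cP$ and the $K_l$ are local.
\end{lemma}

\begin{proof}
The inverse of $g_n$ is the product of the $1+K_l^{(n)}$ in the reverse order.
Thus $\cP g_n$ is a realization of class $\delta,$ and is local in the case stated.
All its blocks, except that from $H$ to $H,$ are finite matrices, and
$(1+K)g_n\in1+I_{2\delta}.$ If $1+K'$ is the corresponding block of the inverse then
$(1+K)g_n(1+K')-1$ is a finite matrix, so $K'\in I_{2\delta}$ as well.
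\end{proof}

\begin{proposition}\label{limit}
For each rate $\omega$ there is an invertible $\cP_\infty:E\oplus H\to F\oplus H$ with
$\cP_\infty-(P\oplus1)$ and $\cP_\infty^{-1}-(G\oplus1)$ in $J^\omega.$ If $P$ has
a local realization of class $\delta>1,$ both differences can be taken in $J.$
\end{proposition}

\begin{proof}
By Proposition~\ref{stable} and the two lemmas there is a realization $\cP_0$ of
class $2.$ We construct $\cP_{k+1}=\cP_kg_n$ of class $2^{k+2}$ by Lemma~\ref{step},
choosing $n$ as follows. The matrices
\begin{equation}
\cP_k(g_n-1),\qquad(g_n^{-1}-1)\cP_k^{-1}
\label{increments}\end{equation}
satisfy the bounds defining $I_{2^{k+1}},$ including the bound on the propagation,
uniformly in $n.$ For large $n$ their entries vanish unless $i,j\ge cn,$ for some
$c>0.$ Since $2^{k+1}>k+1,$ their norms $\|\cdot\|_{k,\omega}$ tend to $0.$ Take $n$
so large that these norms are at most $2^{-k}$ and that \eqref{increments} act only on $H.$

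For each $k$ the differences \eqref{realization} for $\cP_k$ have finite
norm $\|\cdot\|_{k,\omega},$ and all later increments are summable in this norm. So
the two differences converge to elements of $J^\omega.$ The increments are also
summable as operators on $L^2,$ so the limits of $\cP_k$ and $\cP_k^{-1}$ are
inverse to each other.

In the second case all the $\cP_k$ and all the elementary matrices can be taken
local, by Lemma~\ref{squarezero}. At the $k$th step we may then also require that
$g_n^{\pm1}$ have propagation at most $2^{-k}.$ The limits then have finite
propagation.
\end{proof}

\begin{theorem}\label{decay}
Let $\Psi^*$ be the cusp calculus or the small b-calculus on the fibres of
\eqref{fibration}, let $P\in\Psi^m(M/B;E,F)$ be elliptic, and let
$\omega:[0,\infty)\to(0,\infty)$ be continuous. There is
$Q\in\Psi^{-\infty}(M/B;E,F)$ such that $P+Q$ has an inverse in
$\Psi^{-m}(M/B;F,E)$ and the kernels of $P+Q$ and of its inverse satisfy
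\eqref{rate}.
\end{theorem}

\begin{proof}
We may assume that $P\in\Psi^m_c$ and that $\omega$ decreases to $0.$ Take $\alpha$ and
$\beta$ from Proposition~\ref{absorb}. By Lemma~\ref{transfer} choose $\omega'$ with
$\beta^{-1}J^{\omega'}\alpha$ and $\alpha^{-1}J^{\omega'}\beta$ contained in
$J^\omega,$ and apply Proposition~\ref{limit} to $\omega'.$ Then
$\beta^{-1}\cP_\infty\alpha\in P+J^\omega,$ and its inverse
$\alpha^{-1}\cP_\infty^{-1}\beta$ lies in $G+J^\omega.$
\end{proof}

Elements of the small b-calculus have entire indicial families and act on all the
weighted Sobolev spaces, which gives the following.

\begin{corollary}
Every elliptic $P\in\Psi^m_{\bo}(M/B;E,F)$ has a perturbation
$Q\in\Psi^{-\infty}_{\bo}(M/B;E,F)$ such that, over every point of $B,$ the indicial
family of $P+Q$ is invertible for all $s\in\bbC$ and
\[
P+Q:x^aH^{k+m}_{\bo}(Z_b;E)\longrightarrow x^aH^k_{\bo}(Z_b;F)
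\]
is an isomorphism for all $a,k\in\bbR.$
\end{corollary}

\section{The boundary trace}

In this section all operators are regarded as cusp operators, and $x=1/t.$ The
functional $\tr$ of \eqref{Theta} is a trace. Indeed, for suspended operators and large
$l,$ the Fourier transform of $u^l\Tr[A,A'](u)$ is
$\Tr(i\pa_s)^l[\hat A,\hat A'].$ This is a sum of traces of commutators of
pseudodifferential operators whose orders have a large negative sum, so it
vanishes. It remains to note that
\[
N_0(AA')=N_0(A)N_0(A'),\qquad N_1(AA')=N_0(A)N_1(A')+N_1(A)N_0(A').
\]
For a local matrix of cusp operators the sum $\tr A=\sum_j\tr A_{jj}$ is locally
finite on $u\neq0,$ and again defines a trace. Here finitely many entries may have
infinite propagation. Since $[t,A]$ has kernel $uA,$ the function
\[
\tau(A)=(\tau_0(A),\tau_1(A))=\tr\big([t,A]A^{-1}\big)
\]
is defined when $A$ and $A^{-1}$ are local, and $\tau(AA')=\tau(A)+\tau(A').$

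If $g\in1+\Psi^{-\infty}_{\cu}$ is invertible then $\tau(g)$ is smooth and
\begin{equation}
\tau(g)\big|_{u=0}=0.
\label{tauzero}\end{equation}
For $\tau_0$ this value is minus the winding number of the determinant of the
indicial family, which is the index of $g$ by \cite[Proposition~1]{MR}. For
$\tau_1$ the trace property gives $\tau_1(g)=u\Tr(N_1(g)N_0(g)^{-1})(u).$ Two
invertible perturbations of $P$ differ by such a factor $g,$ so $\Theta(P)$ is
well defined. Moreover $\tau(\tilde P)-\tr([t,P]G)$ is smooth. So, up to a multiple of
$1/u,$ $\Theta(P)$ can be computed from the full symbol near the boundary.

\begin{proposition}\label{rigid}
If $\cP$ is a local realization of class $\frac12$ then $\tau(\cP)=0$ on $u\ne0.$
\end{proposition}

\begin{proof}
We work over one point of $B.$ Let $R\geq1$ bound the propagation of $\cP$ and
$\cP^{-1}.$ The first step replaces $x$ by a central variable $z.$ For $n\ge1$ put
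\[
\gamma=\sum_{j=0}^n\frac{(-z)^jx^{n-j}}{j!},\qquad\text{so that}\qquad
x^2\pa_x\gamma=(nx+z)\gamma+\frac{(-z)^{n+1}}{n!}.
\]
Thus $x$ and $\xi=x^2\pa_x$ act on $\bbC[x,z]/(\gamma,z^{n+1}),$ which is a free
module over $\bbC[z]/(z^{n+1})$ with basis $1,x,\dots,x^{n-1}.$ Both raise the total
degree by one. So they are nilpotent, and the trace of $x^k\xi^l$ is a multiple of
$z^{k+l}.$ The traces of $x$ and $\xi$ are $z$ and $(n-1)z.$ The relation
$e^{u\xi}xe^{-u\xi}=x/(1-ux)$ is the one satisfied by $1/t$ and translation by $u.$
Consequently the finite sum
\[
\pi(A)(u)=\sum_kN_k(A)(u)\otimes x^ke^{u\xi}
\]
defines a homomorphism to $n\times n$ matrices of suspended operators with
coefficients in $\bbC[z]/(z^{n+1}).$ It does not increase propagation, and
\begin{equation}
\Tr\pi(A)(u)=n\tr_0A+z\big(\tr_1A+(n-1)u\tr_0A\big)\mod z^2.
\label{pitrace}\end{equation}

Let $A(z)$ be the polynomial of degree at most $n$ which represents $\pi(\cP).$ Its
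Fourier transform $\hat A(z,s)$ is entire, as a bounded operator defined on $n$ copies of
$H^m(\pa Z;E)\oplus L^2(\pa Z;\cE\otimes\ell^2)$ with values in $L^2.$ The polynomial
representing $\pi(\cP^{-1})$ inverts it on both sides, for $|z|\le1,$ up to errors of
norm at most $C|z|^{n+1}e^{3R|s|}.$ Hence, for some $c>0,$
\begin{equation}
\hat A(z,s)\text{ is invertible if }|z|\le c\,e^{-3R|s|/n}.
\label{zerofree}\end{equation}

Fix $\eps>0$ and write $A=A^\eps+(A-A^\eps).$ By locality the second term is a finite
matrix of smoothing operators. For $|z|\le c$ put
\[
\begin{gathered}
X=\hat A(z,s)\hat A(z,0)^{-1}=1+T+S,\\
T=\big(\hat A^\eps(z,s)-\hat A^\eps(z,0)\big)\hat A(z,0)^{-1}.
\end{gathered}
\]
Let $\nu=\dim Z+1\ge3.$ Differentiation in $s$ lowers the order of the
pseudodifferential entries by one, and the inclusion $H^1(\pa Z)\to L^2(\pa Z)$ is
in the Schatten class $\cL^\nu.$ The entries coming from $I_{1/2}$ give an operator
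in $\cL^3.$ So $T$ and its first derivatives in each variable, and $\pa_z\pa_sT,$
are polynomially bounded in $\cL^\nu$ for real $s.$ Since $A^\eps$ is supported in
$|u|\le\eps,$ the Paley--Wiener theorem gives the first of the estimates
\[
\|T\|_{\cL^\nu}\le Ce^{2\eps|s|},\qquad\mu_j(S)\le C_kj^{-k}e^{R|s|}\quad\forall\ k.
\]
The second, for the singular values of $S,$ holds because $A-A^\eps$ is smoothing.
Now $\sum_j\log(1+\lambda j^{-k})\le C_k\lambda^{1/k}$ for $k\ge2.$ Taking $k$ large,
the determinant $\cD(z,s)=\cD(T,S)$ of Lemma~\ref{det} therefore satisfies
\begin{equation}
\log|\cD(z,s)|\le Ce^{4\nu\eps|s|},\qquad\cD(z,0)=1.
\label{growth}\end{equation}

For $r\ge1,$ by \eqref{zerofree}, $\log\cD$ is holomorphic on the polydisc
$|s|<3r,$ $|z|<ce^{-9Rr/n}.$ The Borel--Carath\'eodory inequality in $s$ bounds
its modulus by $Ce^{12\nu\eps r}$ for $|s|\le2r.$ By Cauchy's estimates, the entire
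functions $h_0=\pa_s\log\cD|_{z=0}$ and $h_1=\pa_z\pa_s\log\cD|_{z=0}$ have
exponential type at most $12\nu\eps$ and $12\nu\eps+9R/n$ respectively.

On the real axis $X^{-1}$ is polynomially bounded at $z=0.$ So the operator $Y$ in
\eqref{logder} and its $z$-derivative at $z=0$ are polynomially bounded in trace
norm; their traces are $h_0$ and $h_1.$ By the Paley--Wiener theorem the inverse Fourier
transforms $\check h_0$ and $\check h_1$ are supported in $|u|\le12\nu\eps$ and
$|u|\le12\nu\eps+9R/n.$

Finally, $Y=X'X^{-1}-T'\Gamma.$ The inverse Fourier transform of $T'\Gamma$ is
supported in $|u|\le\nu\eps,$ and $X'X^{-1}=\hat A'\hat A^{-1}$ agrees modulo $z^2$
with the Fourier transform of $-i\pi([t,\cP]\cP^{-1}).$ By \eqref{pitrace},
\begin{equation}
i\check h_0=n\tau_0(\cP),\qquad i\check h_1=\tau_1(\cP)+(n-1)u\tau_0(\cP)
\qquad\text{in }|u|>\nu\eps.
\label{FT}\end{equation}
Letting $\eps\to0$ shows that $\tau_0(\cP)=0$ and that $\tau_1(\cP)$ vanishes in
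$|u|>9R/n.$ As $n$ is arbitrary, $\tau_1(\cP)=0.$
\end{proof}

\begin{corollary}\label{Dirac}
Suppose that $N_0(P)=\sigma(\pa_t+\eth_0),$ where $\sigma$ is a bundle isomorphism
and $\eth_0$ is a family of self-adjoint elliptic differential operators of first
order. Then $\Theta(P)\ne0.$ If $Q\in\Psi^{-\infty}$ and $P+Q$ has finite
propagation, then over each point of $B$ the indicial family of $P+Q$ fails to be
invertible at infinitely many $s\in\bbC.$
\end{corollary}

\begin{proof}
Over a point of $B,$ a fundamental solution of $\pa_t+\eth_0$ is given by
$e^{-u\eth_0}$ on the non-negative spectral subspace for $u>0,$ and by
$-e^{-u\eth_0}$ on the negative one for $u<0.$ It differs from any parametrix by a
smooth kernel. Since $[t,N_0(P)]=-\sigma$ and $\Tr e^{-|u\eth_0|}\to\infty$ as $u\to0,$ the
function $\tr_0([t,P]G)$ is unbounded near $u=0.$ So $\Theta(P)\ne0.$

Suppose that there are only finitely many roots. For a suitable real $\mu$ the
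suspended operator $A=e^{\mu u}N_0(P+Q)$ has roots $s_j$ which are not real, so it is
invertible. Then $\tau_0(A)$ differs from $e^{\mu u}\tr_0([t,P]G)$ by a smooth
function. Form $\cD(s)$ from $A$ as above, without the variable $z.$ By
\eqref{growth}, $\cD=e^f\prod(s-s_j)^{m_j},$ with $f'$ of exponential type at most
$12\nu\eps.$ By \eqref{logder}, $m_j$ is the trace of the residue of
$\hat A'\hat A^{-1}$ at $s_j,$ so it does not depend on $\eps.$ The argument for \eqref{FT}
now shows that, on $u\ne0,$ $\tau_0(A)$ is the inverse Fourier transform of
$i\sum m_j/(s-s_j).$ This is bounded, which is a contradiction.
\end{proof}

\section{Finite propagation}

In view of Proposition~\ref{limit}, the problem is to pass from class $\frac12$ to
a class greater than $1$ without losing locality.

\begin{lemma}\label{smoothtrace}
Suppose that $\Theta(P)=0.$ If $\cP$ is a local realization of class $\frac12$ and
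$1+K$ is its block from $H$ to $H,$ then $\tr(K-\frac12K^2)$ extends smoothly to
$B\times\bbR.$
\end{lemma}

\begin{proof}
Put $g=(\tilde P^{-1}\oplus1)\cP=1+L.$ Then $L-K$ is a finite matrix over
$\Psi^{-\infty}_{\cu},$ so it suffices to treat $L.$ By Proposition~\ref{rigid},
$\tau(g)=-\tau(\tilde P),$ which by hypothesis is $u$ times a smooth function. From
$g^{-1}=1-L+L^2g^{-1}$ and the trace property,
\begin{equation}
\tau(g)=u\tr(L-\tfrac12L^2)+\varrho,\qquad\varrho=\tr([t,L]L^2g^{-1}).
\label{expand}\end{equation}
Apart from finitely many entries the last matrix lies in $I_{3/2},$ so $\varrho$ is
smooth on $B\times\bbR.$ We must show that it vanishes at $u=0.$

Let $L^{(n)}$ be the finite matrix obtained by deleting the entries with an index
greater than $n.$ Then $L^{(n)}\to L$ in norm on $L^2,$ so $1+L^{(n)}$ is invertible
for large $n.$ By \eqref{tauzero} and \eqref{expand} the corresponding function
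$\varrho^{(n)}$ vanishes at $u=0.$ For $k=0,1$ the Fourier transforms of
$N_k(L^{(n)})$ and their $s$-derivatives converge in $\cL^3$ and are rapidly
decreasing in $s,$ uniformly in $n.$ The inverses of the indicial families of
$1+L^{(n)}$ converge uniformly. Writing the value at $u=0$ as an integral in $s$ gives
$\varrho(0)=\lim\varrho^{(n)}(0)=0.$
\end{proof}

Next we show that $\tr$ detects commutators, with control of the propagation.
Let $U=v\jmath$ be the map \eqref{V} for $E'=\cE,$ restricted to the first summand
$\cE\subset H,$ and let $\Pi=v\sE_{11}v^*.$ For $f\in\CI_c(B\times\bbR;\bbC^2)$ put
\[
\ell(f)=\chi(t)\big(f_0(u)+t^{-1}f_1(u)\big)\chi(t')\,\Pi,\qquad\text{so that }
\tr\ell(f)=f.
\]
On b-operators $\tr_1$ vanishes, so $\ell\circ\tr$ maps $J_\eps$ to itself in either
calculus.

\begin{lemma}\label{commutators}
There are multipliers $A_1,\dots,A_5$ on $\cE,$ of propagation zero, and for each
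$\eps\in(0,1]$ there are continuous linear maps $b^\eps_l:J_\eps\to J_{3\eps}$ such that
\[
a=\ell(\tr a)+\sum_{l=1}^5[A_l,b^\eps_l(a)],\qquad a\in J_\eps.
\]
\end{lemma}

\begin{proof}
First, $a=vcv^*-[U,aU^*],$ where $c=\jmath a\jmath^*$ is a rapidly decreasing matrix
of scalar kernels supported in $t,t'>-3.$ Let $\Lambda=\sum j\sE_{jj}$ and
$\Sigma=\sum\sE_{j+1,j}.$ Then
\[
c=k\,\sE_{11}+\Big[\Lambda,\sum_{i\ne j}\frac{c_{ij}}{i-j}\sE_{ij}\Big]
+\Big[\Sigma,\sum_j\Big(\sum_{i>j}c_{ii}\Big)\sE_{j,j+1}\Big],\qquad k=\sum_ic_{ii}.
\]
So commutators with $U,$ $\zeta v\Lambda v^*$ and $\zeta v\Sigma v^*$ reduce $a$ to
$k\Pi.$ For $t,t'>0$ we have $k(t,t')=\Tr a(t,t'),$ since $\jmath_1$ is an isometry.
Hence $k\Pi-\ell(\tr a)=k_0\Pi,$ where $k_0$ vanishes at the front face, to second order
in the cusp case.

Write $k_0=k_1+k_2$ with $k_1=\kappa(u/3\eps)k_0.$ On the support of $k_2$ we have
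$|u|>\eps\ge|t_+-t'_+|,$ which forces $t,t'\le1.$ Thus
$k_2\Pi=[\tilde t,u^{-1}k_2\Pi],$ where $\tilde t\in\CI_c(-4,2)$ equals $t$ on
$[-3,1].$ Finally
\[
k_1\Pi=[\zeta\pa_t,\tilde k\Pi],\qquad\tilde k(t,t')=\int_{-\infty}^0k_1(t+r,t'+r)\,dr.
\]
The kernel $\tilde k$ is supported in $t,t'>-3,$ $|u|\le3\eps.$ In the coordinates
$(x,u)$ it is a primitive of $k_1\,dt,$ where $dt=-dx/x$ in the b-case and
$dt=-dx/x^2$ in the cusp case. By the vanishing of $k_0$ it is smooth up to $x=0.$
\end{proof}

\begin{theorem}\label{finite}
For an elliptic family $P\in\Psi^m(M/B;E,F),$ in the cusp calculus or the small
b-calculus on the fibres of \eqref{fibration}, the following are equivalent.
\begin{enumerate}
\item There is $Q\in\Psi^{-\infty}(M/B;E,F)$ such that $P+Q$ has finite propagation
and has an inverse in $\Psi^{-m}(M/B;F,E)$ of finite propagation.
\item $\Theta(P)=0.$
\end{enumerate}
\end{theorem}

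\begin{proof}
If (1) holds then $(P+Q)\oplus1$ is a local realization. So $\tau(P+Q)=0$ by
Proposition~\ref{rigid}, and $\Theta(P)=0.$

Conversely, suppose that $\Theta(P)=0.$ Let $\cP$ be a local realization of class
$\delta\in\{\frac12,1\},$ with block $1+K,$ and put $K'=K-\frac12K^2.$ We claim that
$K'$ is the sum of a finite matrix and finitely many local elementary matrices in
$I_\delta.$ For its off-diagonal part this follows from Lemma~\ref{squarezero}. Split
the diagonal entries as $d_j=(d_j-\ell(\tr d_j))+\ell(\tr d_j).$

Choose $n_1<n_2<\cdots$ so that for $j\ge n_k$ and $\eps=2^{-k}$ we have
$d_j\in J_\eps$ and $\|b^\eps_l(d_j)\|_k\le j^{-\delta+1/k}.$ For $n_k\le j<n_{k+1}$ put
$b_{l,j}=b^\eps_l(d_j),$ with this $\eps.$ Each matrix $\diag_j(b_{l,j})$ is local and
lies in $I_\delta.$ By Lemma~\ref{commutators}, the first part of the diagonal is
$\sum_l\diag_j([A_l,b_{l,j}])$ up to a finite matrix. It has the required form by
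\eqref{block}, since
\[
[A,b]\sE_{jj}=(Ab\,\sE_{jj}-bA\,\sE_{j+1,j+1})-bA(\sE_{jj}-\sE_{j+1,j+1}).
\]

By Lemma~\ref{smoothtrace}, $\sum_j\tr d_j$ agrees on $u\ne0$ with a function
$f\in\CI_c(B\times\bbR;\bbC^2).$ Subtract $\ell(f)$ from the first entry of
$\diag(\ell(\tr d_j)).$ The $n$th partial sum of the entries is then the image under
$\ell$ of a smooth function which equals $-\sum_{j>n}\tr d_j$ on $u\ne0.$ Its
propagation tends to $0,$ so Lemma~\ref{squarezero} applies. This proves the claim.

Since $K-K'\in I_{2\delta},$ Lemma~\ref{step} gives a local realization of class
$2\delta.$ Starting from Proposition~\ref{stable}, two such steps give one of class
$2.$ Take $\cP_\infty$ from the second part of Proposition~\ref{limit}. By
Proposition~\ref{absorb}, $\beta^{-1}\cP_\infty\alpha$ lies in $P+J$ and its inverse
lies in $G+J.$
\end{proof}

\appendix

\section*{Appendix: Kernels and determinants}

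The interior of a collar of $\pa M$ is identified with $(-4,\infty)_t\times\pa M,$
compatibly with the fibration. We take $x=1/t$ or $x=e^{-t}$ for $t\ge1,$ and extend
$t$ smoothly with $t\le-4$ off the collar. The bundles have positive rank. They,
their Hermitian metrics and the fibre densities are of product type on the collar.
Schwartz sections and kernels are those which decrease rapidly in $t$ (and $t'$) with
all derivatives.

The small b-calculus is described in \cite{Me1}, and the cusp calculus in \cite{MM} and
the Appendix of \cite{MR}. As in \cite{MR}, all products of pairs of boundary
components are blown up, so kernels may join different ends. In both cases the
kernels live on a compact double space. They are conormal at the diagonal, smooth
up to the front face, and vanish to infinite order at the other boundary faces,
which are exactly where $|u|=\infty.$ Near the interior of the front face, $x,$ $u$ and
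the boundary variables are coordinates. The symbol $\nabla$ refers to any smooth metric and
connection on the fibrewise double space, so it includes derivatives along $B.$

The Taylor series of a cusp kernel at the front face, in these coordinates, is
$\sum t^{-k}N_k(A)(u).$ The $N_k(A)$ are suspended operators, and the indicial family is the Fourier
transform $\int e^{-isu}N_0(A)(u)\,du.$ A smooth function of $e^{-t}$ is a smooth
function of $1/t$ with constant Taylor series. So a b-operator is also a cusp
operator, with $N_k=0$ for $k\ge1.$

Besides the continuity of composition and the symbolic parametrix construction,
we use the following facts from \cite{MM,Me2,MR}. An elliptic cusp family which is
bijective from $H^m_{\cu}$ to $L^2$ on each fibre has its inverse in
$\Psi^{-m}_{\cu}.$ An elliptic suspended operator has a suspended inverse if its
indicial family is invertible for real $s.$ We also use the ideal $\mathcal C$ of the
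cusp algebra whose elements are sums of an operator with kernel compactly
supported in the interior and one with a Schwartz kernel. Since kernels decrease
rapidly in $u,$ we have $A-\chi A\chi\in\mathcal C$ for every cusp operator $A,$ and
the same for translates of $\chi.$ For the same reason, on suspended operators the
map $A\mapsto\chi A\chi$ is a unital homomorphism modulo $\mathcal C.$

The following is a variant of the usual regularized determinant. The standard
inequalities used in the proof can be found in \cite{Si}.

\begin{lemma}\label{det}
Let $\nu\ge2$ be an integer and $q(T)=\sum_{k=1}^{\nu-1}(-T)^k/k.$ For
$T\in\cL^\nu$ and $S\in\cL^1$ put $X=1+T+S$ and $\cD(T,S)=\det(Xe^{q(T)}).$ Then
$\cD$ is holomorphic, vanishes exactly when $X$ is not invertible, and
\begin{equation}
\log|\cD(T,S)|\le C_\nu(1+\|T\|_{\cL^\nu})^{2\nu}+2\sum_j\log(1+2\mu_j(S)).
\label{detbound}\end{equation}
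If $T$ and $S$ depend holomorphically on $s,$ and
$\Gamma=\sum_{k=0}^{\nu-2}(-T)^k,$ then where $X$ is invertible
\begin{equation}
\frac{\cD'}{\cD}=\Tr Y,\quad
Y=X'X^{-1}-T'\Gamma=S'X^{-1}+T'X^{-1}\big((-T)^{\nu-1}-S\Gamma\big).
\label{logder}\end{equation}
\end{lemma}

\begin{proof}
The entire function $(1+T)e^{q(T)}-1$ is divisible by $T^\nu,$ so $Xe^{q(T)}-1$ is a
holomorphic function of $(T,S)$ with values in $\cL^1.$ This gives the first two
assertions. Compression to finite dimensional subspaces does not increase
singular values, so by continuity it is enough to prove the others for
matrices. Then $\cD=e^{\Tr q(T)}\det X,$ and \eqref{logder} follows by
differentiation.

Write $T=T_1+T_2,$ where $T_1$ is the part of the singular value decomposition
with singular values greater than $\frac12.$ Then $\|T_2\|\le\frac12,$
$\|T_2\|_{\cL^\nu}\le\|T\|_{\cL^\nu}$ and
$\|T_1\|_{\cL^1}\le2^{\nu-1}\|T\|_{\cL^\nu}^\nu.$ We have
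\[
\cD=\det\big((1+T_2)e^{q(T_2)}\big)\ e^{\Tr(q(T)-q(T_2))}\
\det\big(1+(1+T_2)^{-1}(T_1+S)\big).
\]
The logarithm of the modulus of the first factor is at most
$2\|T\|^\nu_{\cL^\nu},$ by the power series. For the second it is at most
$C\|T_1\|_{\cL^1}(1+\|T\|)^{\nu-2}.$ For the third, Weyl's inequality and
$\mu_{2j-1}(T_1+S)\le\mu_j(T_1)+\mu_j(S)$ give the bound
$4\|T_1\|_{\cL^1}+2\sum_j\log(1+2\mu_j(S)).$ These add up to \eqref{detbound}.
\end{proof}

\end{document}
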